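# Panel forecasting without choosing a method: The cost of matching the best forecast at every date

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much is lost by not knowing which panel forecasting method to use. The setting is a linear panel with heterogeneous coefficients and weakly exogenous regressors. Feedback and correlated heterogeneity are unrestricted, and neither stationarity nor cross-sectional independence is assumed. The benchmark knows the true coefficients and picks the most accurate of $M$ competing forecasts separately at each of $n$ dates. With $N$ units, $T\ge n$ in-sample periods and errors no more dispersed than normal ones, the minimax excess mean squared forecast error is of exact order

$$
\min\Big\{\frac1T,\ \frac1{nT}+\sqrt{\frac{\lambda\log M}{nNT}}\Big\},
$$

where $\lambda$ measures the cross-sectional dependence of the errors. Against the best linear combination, $M$ replaces $\log M$, and an explicit recursion attains the rate under second moments alone. The same recursion learns the Bayes forecast without a likelihood or a prior: as $N\to\infty$, its regret summed over any number of future dates is $O(1/T)$.

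## 1 Introduction

A forecaster with panel data can estimate each unit separately, pool the units, use fixed or random effects, shrink by empirical Bayes, or combine several of these. Pesaran, Pick and Timmermann (2024), henceforth PPT, show that none of these choices is best in general. The ranking depends on the amount of heterogeneity, on its correlation with the regressors, on the sample size, and on the values the regressors take at the forecast date. The best method can therefore change from one date to the next.

PPT derive the optimal weight for combining two forecasts, and estimate it in stationary panels with independent units as $T\to\infty$. Their simulations and applications suggest that combinations and empirical Bayes forecasts protect against a poor choice of method. They do not prove such protection, and they leave cross-sectional dependence open. The underlying question is whether a feasible forecast can do as well as someone who always knows the right method.

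This paper answers that question for the criterion used in PPT's applications, the mean squared forecast error (MSFE) averaged over units and over a test sample. The relevant scale is $1/T$. This is the order of the estimation uncertainty in individual forecasts, and hence of the most that any method can gain over them. We obtain three results.

First, we construct a forecast that competes with the date-by-date best member of an arbitrary family of forecasts, with no penalty for how often the best member changes. For $M$ forecasts and a test sample of length $n=T$, the excess MSFE is of order

$$
\frac1T\Big(\frac1T+\sqrt{\frac{\lambda\log M}{N}}\Big).
$$

The competitors can be any functions of the past of the whole panel.

Second, we prove a lower bound that matches in $N$, $T$, $n$, $M$ and $\lambda$, up to absolute constants. When $n=T\to\infty$, the loss from not knowing the best method can be made negligible relative to estimation uncertainty if and only if $\lambda\log M=o(N)$. At a single prescribed date it cannot be made negligible, however large $N$ is.

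Third, we consider the Bayes forecast, which knows the joint distribution of coefficients, regressors and errors. This forecast is not identified at any prescribed date. Nevertheless, a recursion that uses no distributional information has a total regret over all future dates no larger than the initial estimation error, as $N\to\infty$. The constant in this bound is sharp.

The results have a common source. If a competitor beats the current forecast, then the difference between the two forecasts is correlated with the error in the current coefficient estimates. The cross-section lets us detect this correlation and remove part of that error. The initial error is finite, so competitors can win only by a limited amount in total.

**Related literature.** Liu, Moon and Schorfheide (2020) prove optimality of an empirical Bayes forecast with normal errors and a common autoregressive coefficient. Song, Lee and Ng (2026) obtain regret consistency with heterogeneous slopes, dynamics and variances, assuming normal errors and coefficients independent of the covariates. Adusumilli, Gu and Tao (2026) treat adaptively sampled normal outcomes, and Chen, Deb and Ignatiadis (2026) quantify the cost of approximate normality. Ignatiadis, Saha, Sun and Muralidharan (2023) dispense with the likelihood by holding out one of several i.i.d. replicates. Feedback and nonstationarity destroy the exchangeability that their argument needs. Under feedback even the mean coefficient can fail to be identified (Chamberlain, 2022; Bonhomme, 2025). Other weighting schemes for heterogeneous panels are due to Brownlees and Morozov (2022) and Giacomini, Lee and Sarpietro (2023).

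In sequential prediction, bounds against a changing benchmark charge for its number of switches or its path length (Herbster and Warmuth, 1998; Zinkevich, 2003). We show that a correctly specified linear conditional mean removes this charge. The roles of $M$ and $\log M$ parallel those in Tsybakov's (2003) rates of aggregation.

Several of our tools are borrowed. The recursion in Section 3.1 is a projected Widrow–Hoff rule, analyzed by the potential method of Cesa-Bianchi, Long and Warmuth (1996). The idea that every detected error buys a fall in a potential also underlies multicalibration (Hébert-Johnson, Kim, Reingold and Rothblum, 2018). Section 3.2 uses predictable weights like those of Deshpande, Mackey, Syrgkanis and Taddy (2018), a randomized potential in the manner of Rakhlin, Shamir and Sridharan (2012), and the Gaussian version of the offset complexity of Liang, Rakhlin and Sridharan (2015).

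**Outline.** Section 2 states the model and assumptions. Section 3 gives the upper and lower bounds, Section 4 treats the Bayes forecast, and Section 5 concludes. The proofs are in the appendix.

## 2 Setup and assumptions

### 2.1 Panel regression model

The estimation sample consists of the dates $1-T,\dots,0$ and the test sample of the dates $t=1,\dots,n$. The outcomes satisfy

$$
y_{it}=\theta_{it}'w_{it}+\varepsilon_{it},\qquad i=1,\dots,N, \tag{1}
$$

where the $K\times1$ vector $w_{it}$ is known at time $t-1$. The leading case has constant coefficients, $\theta_{it}=\theta_i$, as in PPT. We also allow them to drift. Stacking over units gives

$$
y_t=\mu_t+\varepsilon_t,\qquad \mu_t=W_t\theta_t,
$$

where $W_t$ is the $N\times NK$ block diagonal matrix with blocks $w_{it}'$.

The forecaster's information is a filtration $\mathcal I_t$. It contains the outcomes up to $t$, the matrix $W_{t+1}$, and anything else that has been observed. A larger filtration $\mathcal G_t\supseteq\mathcal I_t$ also contains $\theta_{t+1}$. A forecast of $y_t$ is an $\mathcal I_{t-1}$-measurable vector in $\mathbb R^N$.

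**Notation.** We write $\|\cdot\|$ for the Euclidean and spectral norms and $\preceq$ for the semidefinite order. The vector $\xi\sim\mathrm N(0,I_N)$ is independent of everything else, and $\mathrm E_\xi$ integrates over $\xi$ alone.

### 2.2 Assumptions

**Assumption 1.** $\mathrm E(\varepsilon_t\mid\mathcal G_{t-1})=0$ and $\mathrm E(\varepsilon_t\varepsilon_t'\mid\mathcal G_{t-1})\preceq\lambda I_N$.

**Assumption 2.** $\|w_{it}\|\le1$ for all $i$ and $t=1,\dots,n$.

**Assumption 3.** The coefficients are square integrable, and $u_t=\theta_{t+1}-\theta_t$ satisfies $\mathrm E(u_t\mid\mathcal G_{t-1},y_t)=0$. There is an $\mathcal I_0$-measurable estimate $\hat\theta_1$ such that

$$
\mathrm E\|\hat\theta_1-\theta_1\|^2+\sum_{t=1}^n\mathrm E\|u_t\|^2\le ND .
$$

Assumption 1 is weak exogeneity. The regressors may include lagged outcomes of any unit, spatial lags, cross-sectional averages and common variables, and they may depend on the coefficients in any way. The number $\lambda$ is bounded when the errors are weakly cross-sectionally dependent. It is of order $N$ when they contain a strong factor (Chudik, Pesaran and Tosetti, 2011).

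Assumption 2 normalizes the bound that PPT place on the regressors at the forecast date, and implies $\|W_t\|\le1$. With constant coefficients, $D$ is the mean squared error of the initial estimates. For individual least squares, $D=O(1/T)$ under the conditions of PPT's Lemma 2. The dimension $K$ enters our bounds only through $D$.

The next condition is needed only for the upper bound in Section 3.2.

**Assumption 4.** Almost surely, the conditional law of $\varepsilon_t$ given $\mathcal G_{t-1}$ satisfies $\mathrm E[\psi(\varepsilon_t)\mid\mathcal G_{t-1}]\le\mathrm E_\xi\psi(\sqrt\lambda\,\xi)$ for every convex $\psi:\mathbb R^N\to[0,\infty)$.

This holds for conditionally normal errors that satisfy Assumption 1. By Jensen's inequality it also holds if $\varepsilon_t=L_t\nu_t$, where $L_t$ is $\mathcal G_{t-1}$-measurable with $\frac\pi2\|L_t\|^2\le\lambda$, and the elements of $\nu_t$ are conditionally independent, have mean zero and lie in $[-1,1]$.

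### 2.3 Measure of forecasting performance

At date $t$ there is a countable family $\mathcal F_t$ of competing forecasts. They may be re-estimated recursively or on rolling windows, and they need not have finite moments. A continuous family is represented by a countable dense subset.

For any forecast $f$, the conditional MSFE $N^{-1}\mathrm E(\|y_t-f\|^2\mid\mathcal G_{t-1})$ equals $N^{-1}\|f-\mu_t\|^2$ plus a term that does not involve $f$. We therefore define the regret of forecasts $\hat y_1,\dots,\hat y_n$ as

$$
R=\frac1{nN}\sum_{t=1}^n\mathrm E\Big[\|\hat y_t-\mu_t\|^2-\inf_{f\in\mathcal F_t}\|f-\mu_t\|^2\Big]. \tag{2}
$$

The infimum is inside both the sum and the expectation. The benchmark thus chooses again at every date, knowing the coefficients and the realized regressors. Never updating the initial estimates, that is, setting $\hat y_t=W_t\hat\theta_1$, gives $R\le D$.

## 3 Theoretical results on forecasting performance

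### 3.1 Forecast combinations

Let $\mathcal F_t$ consist of all linear combinations of $M$ forecasts $f_{t1},\dots,f_{tM}$. If these include the individual, pooled and fixed effects forecasts, the benchmark is at least as accurate as PPT's two infeasible combinations with optimal common weights.

We do not estimate the weights. Instead we regress the cross-section of our own forecast errors on the competing forecasts, and feed the fitted values into the coefficients. Let $P_t$ be the orthogonal projection on the span of $\hat y_t,f_{t1},\dots,f_{tM}$. For a gain $\eta\in(0,1]$, set

$$
\hat y_t=W_t\hat\theta_t,\qquad \hat\theta_{t+1}=\hat\theta_t+\eta W_t'P_t(y_t-\hat y_t). \tag{3}
$$

**Proposition 1.** *Suppose that Assumptions 1–3 hold.*

*(a) The forecasts (3) satisfy*

$$
R\le\frac D{n\eta}+\frac{\eta\lambda(M+1)}N .
$$

*(b) With $\eta=\min\{1,[DN/(n\lambda(M+1))]^{1/2}\}$,*

$$
R\le\frac Dn+2\sqrt{\frac{D\lambda(M+1)}{nN}} .
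$$

### 3.2 General families of forecasts

Recursion (3) becomes uninformative when $M$ approaches $N$. It does not help to move only towards the competitor that did best at date $t$. One cross-section resolves MSFE differences of order $\lambda\log M/N$, which can exceed the differences that matter. We therefore evaluate the competitors of each date on the outcomes of many later dates, although the regressors have changed in the meantime.

Let $\mathcal D_s=\{0\}\cup\{\hat y_s-f:f\in\mathcal F_s\}$ and

$$
H_s(z)=\sup_{g\in\mathcal D_s}\{2g'z-\|g\|^2\}.
$$

The function $H_s$ is convex, satisfies $0\le H_s(z)\le\|z\|^2$, and is known at time $s-1$. Its value at $e_s=\hat y_s-\mu_s$ is the positive part of the bracket in (2).

Put $A_t=I-\eta W_t'W_t$. Define the $N\times N$ diagonal matrices

$$
B_{ts}=2\eta\,W_tA_{t-1}\cdots A_{s+1}W_s'\quad(s<t),\qquad
C_{st}=4\eta I-\sum_{j=s+1}^tB_{js}'B_{js}\quad(s\le t), \tag{4}
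$$

where an empty product is the identity. Both are known at time $t-1$, and $C_{st}\succeq0$ by Lemma 1. The weight $B_{ts}$ converts a residual at date $t$ into evidence about $e_s$. This evidence is accumulated in a vector $z_{st}$, starting from $z_{ss}=0$.

At date $t$ we forecast $\hat y_t=W_t\hat\theta_t$ and form the convex function

$$
F_t(r)=\sum_{s<t}\mathrm E_\xi H_s\big(z_{s,t-1}+B_{ts}'r+(\lambda C_{st})^{1/2}\xi\big).
$$

Once $y_t$ is observed, we update

$$
\begin{aligned}
h_t&=\arg\min_{h\in\mathbb R^N}\{16\|h\|^2+F_t(\hat y_t+h-y_t)\},& r_t&=\hat y_t+h_t-y_t,\\
\hat\theta_{t+1}&=\hat\theta_t+\eta W_t'h_t,& z_{st}&=z_{s,t-1}+B_{ts}'r_t\quad(s<t).
\end{aligned}\tag{5}
$$

The size of the family is measured by its ability to fit pure noise of variance $v$. Let $\Gamma(v)$ be a constant such that, almost surely, for all $t$ and all $a\in\mathbb R^N$,

$$
N^{-1}\mathrm E_\xi\sup_{f\in\mathcal F_t}\big[2\sqrt v\,(a-f)'\xi-\|a-f\|^2\big]_+\le\Gamma(v).
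$$

The following is our main result.

**Proposition 2.** *Suppose that Assumptions 1–4 hold.*

*(a) For any families $\mathcal F_t$ and any $\eta\in(0,1]$, the forecasts generated by (5) satisfy*

$$
R\le\frac{8D}{n\eta}+\frac12\Gamma(4\eta\lambda). \tag{6}
$$

*(b) If each $\mathcal F_t$ has $M$ elements and $\eta=\min\{1,[2DN/(n\lambda\log(M+1))]^{1/2}\}$, then*

$$
R\le\frac{8D}n+12\sqrt{\frac{D\lambda\log(M+1)}{nN}} .
$$

The second term in (6) is, up to constants, the overfitting bound for a forecaster who sees $1/\eta$ independent copies of $y_t$ before choosing from $\mathcal F_t$. The first term is the price of doing as well without seeing any.

The proposition has several uses.

- *Flexible methods.* Any method described by $b$ bits is covered with $\log M=b\log2$. Examples are empirical Bayes forecasts with hyperparameters on a grid, discrete mixture priors under any working likelihood, and neural networks with finite precision.
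- *Sparse combinations.* For linear combinations of any $d$ out of $M$ forecasts, Lemma 3 gives $\Gamma(v)=v(4d\log M+2d+2)/N$.
- *Subgroups.* Take $G$ possibly overlapping groups of units. Let each competitor use one of $M$ methods on one group and $\hat y_t$ elsewhere. Part (b), with $GM$ in place of $M$, bounds the average over dates of the largest gain available on any group.
- *Drifting coefficients.* If $\mathrm E\|u_t\|^2=Nq$ and $n$ is large, the regret is of order $q+(q\lambda\log M/N)^{1/2}$. For comparison, in the local level model with unit error variance and small $q$, the Kalman filter has an excess MSFE of order $\sqrt q$.

The proofs of Propositions 1 and 2 use only that $W_t$ is known at time $t-1$ and has norm at most one. They therefore apply to $(S_ty_t,S_tW_t)$ and the loss $\|S_t(f-\mu_t)\|^2$, for any projection $S_t$ known at time $t-1$. One choice of $S_t$ sets aside the units whose regressors are currently extreme. Another removes estimated factor loadings, in which case $\lambda$ refers to $S_t\varepsilon_t$.

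### 3.3 A comparison with the best attainable performance

**Proposition 3.** *There is an absolute constant $c>0$ with the following property. Let $N\ge1$, $M\ge2$, $\lambda\ge1$ and $1\le n\le T$.*

*(a) There are a model satisfying Assumptions 1–4 with $D=1/T$, and families of at most $M$ forecasts, for which every forecasting procedure has*

$$
R\ge c\min\Big\{\frac1T,\ \frac1{nT}+\sqrt{\frac{\lambda\log M}{nNT}}\Big\}. \tag{7}
$$

*(b) For linear combinations of $M$ forecasts, the same holds with $M$ in place of $\log M$.*

The model in the proof has constant unit-specific intercepts and normal errors, and $\hat\theta_1$ is the individual least squares estimate. The forecaster also observes a predictor that depends on the intercept and on past outcomes.

Together with Propositions 1 and 2 and the bound $R\le D$, this shows that (7) and its analogue in (b) are the minimax rates. For $M$ competitors, a regret of $o(1/T)$ is attainable if and only if $n\to\infty$ and $\lambda T\log M=o(nN)$.

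Take $n=T\to\infty$. With a fixed number of methods, any cross-sectional dependence short of a strong factor can be tolerated. With weak dependence, one can compete with $e^{o(N)}$ methods. Gains from pooling that are smaller than (7) cannot be guaranteed by any procedure under our assumptions.

## 4 Empirical Bayes forecasts

Suppose now that the panel consists of the first $N$ units of an infinite population. The units are i.i.d. conditionally on a $\sigma$-field $\mathcal A\subseteq\mathcal G_0$ of aggregate influences, which may be trivial. Let $x_{it}$ be the finite-dimensional vector of everything observed about unit $i$ before $y_{it}$. The Bayes forecast is

$$
y_{it}^*=\mathrm E(y_{it}\mid x_{it},\mathcal A).
$$

It exploits the distribution of the coefficients, their dependence on initial conditions and regressors, the error distributions and the feedback process. None of these is known to the forecaster.

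Let $\psi_{t1},\psi_{t2},\dots$ enumerate the functions $\cos(\omega'x)$ and $\sin(\omega'x)$, where $\omega$ ranges over rational vectors of the dimension of $x_{it}$. Run recursion (3) with $\eta=1$, $M=\lfloor\sqrt N\rfloor$ and $f_{tk}=(\psi_{tk}(x_{it}))_{i\le N}$. This requires no knowledge of $n$, $\lambda$ or $D$.

**Proposition 4.**

*(a) Suppose that Assumptions 1–3 hold for every $N$ with the same $\lambda$ and $D$. Then, for fixed $T$ and $n$,*

$$
\limsup_{N\to\infty}\ \sum_{t=1}^n\frac1N\sum_{i=1}^N\mathrm E\big[(y_{it}-\hat y_{it})^2-(y_{it}-y_{it}^*)^2\big]\le D . \tag{8}
$$

*(b) For every $T\ge1$ and $\delta>0$, there are two such populations with $D=1/T$ and the following property. For every $N$ and every procedure, the term $t=1$ in (8) is at least $(1-\delta)D$ in one of them.*

The left side of (8) is a sum of nonnegative terms and is not divided by $n$. With constant coefficients, the right side does not depend on $n$. Hence, for large $N$, the regret exceeds a fraction $\delta$ of the initial estimation error on at most about $1/\delta$ dates, however long the test sample is. In contrast, recursively estimated individual forecasts in a homogeneous location model with unit error variance have total regret $\sum_{t\le n}(T+t-1)^{-1}$, which diverges.

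## 5 Conclusion

The choice between individual estimation, pooling and shrinkage need not be made in advance. Under weak exogeneity, one can match the best method at every date at an average cost that we have determined up to constants. The cost depends on the initial estimation error, the length of the test sample, the complexity of the competing methods and the effective number of units, $N/\lambda$. Given the initial error, it does not depend on the degree of heterogeneity, on its correlation with the regressors, or on the form of feedback.

The guarantees concern averages over forecast dates, which Proposition 3 shows to be unavoidable. They require a correctly specified linear conditional mean, and the rate-optimal procedures use upper bounds on $D$ and $\lambda$. Data-driven tuning and a numerical evaluation are left for future work.

## Mathematical appendix

## A Lemmas

Throughout, $0<\eta\le1$, $e_t=\hat y_t-\mu_t=W_t(\hat\theta_t-\theta_t)$, and unmarked sums run over $t=1,\dots,n$.

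**Lemma 1.** *Let Assumption 2 hold. Given $\gamma_1,\dots,\gamma_n\in\mathbb R^N$, define*

$$
\alpha_1=0,\qquad\phi_t=W_t\alpha_t,\qquad\alpha_{t+1}=\alpha_t+\eta W_t'(\gamma_t-\phi_t).
$$

*Then $\phi_t=\frac12\sum_{s<t}B_{ts}\gamma_s$ and $\sum\|\phi_t\|^2\le\sum\|\gamma_t\|^2$. Moreover, $C_{st}\succeq0$.*

*Proof.* The first claim follows by iterating $\alpha_{t+1}=A_t\alpha_t+\eta W_t'\gamma_t$. Since $\|W_t\|\le1$ and $\eta^2\le\eta$,

$$
\|\alpha_{t+1}\|^2\le\|\alpha_t\|^2+2\eta\phi_t'(\gamma_t-\phi_t)+\eta\|\gamma_t-\phi_t\|^2
=\|\alpha_t\|^2+\eta\big(\|\gamma_t\|^2-\|\phi_t\|^2\big). \tag{9}
$$

Summing over $t$ gives the second claim. For the third, take $\gamma_s=x$ and $\gamma_j=0$ for $j\ne s$. Summing (9) over the dates $s+1,\dots,t$ gives

$$
\tfrac14\sum_{j=s+1}^t\|B_{js}x\|^2\le\|\alpha_{s+1}\|^2/\eta\le\eta\|x\|^2 .\qquad\blacksquare
$$

**Lemma 2.** *Let Assumptions 2 and 3 hold, and let $\hat\theta_{t+1}=\hat\theta_t+\eta W_t'h_t$, where $h_t$ is square integrable and measurable with respect to $(\mathcal G_{t-1},y_t)$. Let $\gamma_t$ be square integrable and $\mathcal G_{t-1}$-measurable, and define $\phi_t$ as in Lemma 1. Then*

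$$
2\sum\mathrm E\,\gamma_t'e_t\le\frac{ND}\eta+2\sum\mathrm E\,(h_t+\phi_t)'(e_t+h_t)+4\sum\mathrm E\|\gamma_t\|^2 .
$$

*Proof.* Put $d_t=\hat\theta_t-\theta_t-\alpha_t$ and $q_t=h_t+\phi_t$. Then $W_td_t=e_t-\phi_t$ and

$$
d_{t+1}=d_t+\eta W_t'(q_t-\gamma_t)-u_t .
$$

By Assumption 3, $u_t$ is orthogonal to the other terms on the right. Hence

$$
\mathrm E\|d_{t+1}\|^2\le\mathrm E\|d_t\|^2+\mathrm E\|u_t\|^2+2\eta\,\mathrm E\big[(e_t-\phi_t)'(q_t-\gamma_t)+\|q_t\|^2+\|\gamma_t\|^2\big].
$$

Because $e_t-\phi_t+q_t=e_t+h_t$, the bracket equals

$$
q_t'(e_t+h_t)-\gamma_t'e_t+\phi_t'\gamma_t+\|\gamma_t\|^2 .
$$

Sum over $t$ and drop $\mathrm E\|d_{n+1}\|^2\ge0$. Assumption 3 bounds $\mathrm E\|d_1\|^2+\sum\mathrm E\|u_t\|^2$ by $ND$. Lemma 1 and the Cauchy–Schwarz inequality give $\sum\phi_t'\gamma_t\le\sum\|\gamma_t\|^2$. Dividing by $\eta$ completes the proof. $\blacksquare$

**Lemma 3.** *If $\mathcal F_t$ has $M$ elements, one can take $\Gamma(v)=2v\log(M+1)/N$. If $\mathcal F_t$ lies in a union of $J$ subspaces of dimension at most $d$, one can take $\Gamma(v)=v(4\log J+2d+2)/N$.*

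*Proof.* For any random variables $X_j$ and any $\beta>0$, Jensen's inequality gives $\mathrm E\max_jX_j\le\beta\log\sum_j\mathrm Ee^{X_j/\beta}$.

For the first claim, take $\beta=2v$ and $X_g=2\sqrt v\,g'\xi-\|g\|^2$, where $g$ ranges over $0$ and the vectors $a-f$. Each exponential moment equals one.

For the second, the supremum is at most $v\max_j\|Q_j\xi\|^2$, where $Q_j$ projects on the span of $a$ and the $j$th subspace. Now use $\mathrm E\exp(\|Q_j\xi\|^2/4)\le2^{(d+1)/2}$. $\blacksquare$

## B Proofs of the propositions

### B.1 Proof of Proposition 1

Every $f\in\mathcal F_t$ lies in the range of $P_t$, and so does $\hat y_t$. Thus $\|f-\mu_t\|^2\ge\|(I-P_t)\mu_t\|^2=\|(I-P_t)e_t\|^2$, and

$$
nNR\le\sum\mathrm E\|P_te_t\|^2 .
$$

With $d_t=\hat\theta_t-\theta_t$, recursion (3) reads $d_{t+1}=d_t-\eta W_t'P_t(e_t-\varepsilon_t)-u_t$. The matrix $P_t$ is $\mathcal G_{t-1}$-measurable and has rank at most $M+1$. Assumptions 1–3 therefore give

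$$
\mathrm E\|d_{t+1}\|^2\le\mathrm E\|d_t\|^2+\mathrm E\|u_t\|^2-(2\eta-\eta^2)\,\mathrm E\|P_te_t\|^2+\eta^2\lambda(M+1).
$$

Summing over $t$ and using $2\eta-\eta^2\ge\eta$ proves (a). Part (b) follows by substitution. In the case $\eta=1$, we have $\lambda(M+1)/N\le D/n$, so $\lambda(M+1)/N$ is at most the square root in (b). $\blacksquare$

### B.2 Proof of Proposition 2

The function $F_t$ is finite, nonnegative and convex. Hence $h_t$ exists, is unique, and is measurable with respect to $(\mathcal I_{t-1},y_t)$. Comparison with $h=0$ gives $16\|h_t\|^2\le F_t(\hat y_t-y_t)$. Since $H_s(z)\le\|z\|^2$ and the matrices in (4) are bounded, induction shows that $h_t$, $z_{st}$ and $e_t$ are square integrable.

For $s\le t$, define

$$
\Psi_{st}=\mathrm E_\xi H_s\big(z_{st}+(\lambda C_{st})^{1/2}\xi\big).
$$

Then $F_t(r_t)=\sum_{s<t}\Psi_{st}$ and $\Psi_{ss}\le N\Gamma(4\eta\lambda)$. Jensen's inequality gives $\Psi_{sn}\ge H_s(z_{sn})$.

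*Step 1: the potentials.* The first-order condition in (5) says that $-32h_t$ is a subgradient of $F_t$ at $r_t$. Since $r_t+\varepsilon_t=e_t+h_t$,

$$
F_t(r_t)+32\,h_t'(e_t+h_t)\le F_t(-\varepsilon_t). \tag{10}
$$

The convex function $F_t$ is $\mathcal G_{t-1}$-measurable. By Assumption 4, and because $B_{ts}'B_{ts}+C_{st}=C_{s,t-1}$,

$$
\mathrm E[F_t(-\varepsilon_t)\mid\mathcal G_{t-1}]\le\mathrm E_\xi F_t(\sqrt\lambda\,\xi)=\sum_{s<t}\Psi_{s,t-1}.
$$

Take expectations in (10) and sum over $t$. For each $s$ the terms $\Psi_{st}-\Psi_{s,t-1}$ telescope, so

$$
32\sum\mathrm E\,h_t'(e_t+h_t)+\sum_{s=1}^n\mathrm E\,H_s(z_{sn})\le nN\,\Gamma(4\eta\lambda). \tag{11}
$$

*Step 2: the regret.* Fix $\delta>0$. Let $g_t$ be the first element of $\mathcal D_t$ such that

$$
2g_t'e_t-\|g_t\|^2\ge\max\{H_t(e_t)-\delta,\,0\}.
$$

This vector is $\mathcal G_{t-1}$-measurable and satisfies $\|g_t\|\le2\|e_t\|$. Apply Lemma 2 with $\gamma_t=g_t/8$, multiply by 8, and subtract $\sum\mathrm E\|g_t\|^2$ from both sides. This gives

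$$
nNR-n\delta\le\frac{8ND}\eta+16\sum\mathrm E\,h_t'(e_t+h_t)+16\sum\mathrm E\,\phi_t'(e_t+h_t)-\frac12\sum\mathrm E\|g_t\|^2 . \tag{12}
$$

By Lemma 1, $16\phi_t=\sum_{s<t}B_{ts}g_s$. This is $\mathcal G_{t-1}$-measurable, so $\mathrm E\,\phi_t'\varepsilon_t=0$. Therefore

$$
16\sum\mathrm E\,\phi_t'(e_t+h_t)=\mathrm E\sum_t\sum_{s<t}g_s'B_{ts}'r_t=\sum_{s=1}^n\mathrm E\,g_s'z_{sn}.
$$

Finally, $g_s'z_{sn}-\frac12\|g_s\|^2\le\frac12H_s(z_{sn})$. The last three terms of (12) are thus at most one half of the left side of (11). Letting $\delta\to0$ proves (a).

For (b), Lemma 3 and (6) give $R\le8D/(n\eta)+4\eta\lambda\log(M+1)/N$. Substitute the stated $\eta$, treat the case $\eta=1$ as in B.1, and use $8\sqrt2\le12$. $\blacksquare$

### B.3 Proof of Proposition 3

*Units.* Let $m_0=\lfloor\log_2M\rfloor$ for part (a) and $m_0=M-1$ for part (b). Put

$$
\ell=\min\{\lfloor\lambda\rfloor,N\},\qquad N_0=\lfloor N/\ell\rfloor,\qquad m=\min\{m_0,N_0\},\qquad Q=\lfloor N_0/m\rfloor .
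$$

Form $m$ groups, each with $Q$ clusters of $\ell$ units. The groups contain at least $N/4$ units in all, and

$$
1/Q\ge\min\{1,\ m_0\lambda/(2N)\}. \tag{13}
$$

The remaining units are identically zero. All units in cluster $j$ share the series $y_{jt}=\theta_j+\varepsilon_{jt}$, where the $\theta_j$ and $\varepsilon_{jt}$ are independent standard normal variables. The error covariance matrix has largest eigenvalue $\ell\le\lambda$, and the in-sample means give $D=1/T$.

*Predictors.* Let $b=\min\{n,\lceil\sqrt{nT/Q}\rceil\}$, so that $b(b-1)\le2nT/Q$. Divide the test sample into $k=\lceil n/b\rceil$ consecutive blocks of length at most $b$. Set $\kappa=1/(2k)$, which lies between $b/(4n)$ and $b/(2n)$.

Suppose that at the start of a block, given everything observed so far, the $\theta_j$ are independent $\mathrm N(\bar\theta_j,v)$ with $v$ nonrandom. Each group then draws an independent fair sign $\sigma$. Each cluster in the group releases the predictor

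$$
x_j=\sigma\big\{\sqrt{\kappa/v}\,(\theta_j-\bar\theta_j)+\sqrt{1-\kappa}\,\zeta_j\big\},
$$

where the $\zeta_j$ are new independent standard normal variables. The signs are announced when the block ends. Future errors are independent of all these variables, so Assumptions 1–4 hold.

The $x_j$ are i.i.d. standard normal, independent of the signs and of the observed past. Given the signs and the predictors, the $\theta_j$ are independent

$$
\mathrm N\big(\bar\theta_j+\sigma\sqrt{\kappa v}\,x_j,\ (1-\kappa)v\big).
$$

The supposition therefore holds for every block, by induction. The precision $1/v$ starts at $T+1$, rises by one with each outcome, and is divided by $1-\kappa$ once per block. Since $(1-\kappa)^k\ge1/2$ and $n\le T$, we always have $1/(6T)\le v\le1/T$.

*Competitors.* Consider a date $t$ at which $p\le b-1$ outcomes of the current block have been observed, with cluster means $\bar y_j$. Given $\mathcal I_{t-1}$ and the current signs, the mean of $\theta_j$ is

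$$
f_j^\sigma=\rho\big(\bar\theta_j+\sigma\sqrt{\kappa v}\,x_j\big)+(1-\rho)\bar y_j,\qquad
\rho=\frac1{1+p(1-\kappa)v}\ge\frac12,
$$

where the last term is absent if $p=0$. The $2^m$ possible sign vectors give $2^m$ forecasts, and these lie in the span of $m+1$ forecasts. This defines the families in (a) and (b). In both cases the family contains the conditional mean $f^\sigma$ for the true signs. The term for date $t$ in the sum (2) is thus at least $\mathrm E\|\hat y_t-f^\sigma\|^2$.

*The bound.* Fix a group and let $\chi=Q^{-1}\sum_jx_j^2$, the sum being over its clusters. For any forecast, the average of $\mathrm E(\hat y_{it}-f^\sigma_j)^2$ over the units of the group is at least

$$
\tfrac14\,\kappa v\,\mathrm E\big[\chi\operatorname{Var}(\sigma\mid\mathcal I_{t-1})\big]. \tag{14}
$$

Given the predictors and the history before the block, the information about $\sigma$ is that of a single $\mathrm N(\sigma\sqrt S,1)$ observation, where

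$$
S=\kappa v\,p\rho\,Q\chi\le\frac{b(b-1)Q}{2nT}\,\chi\le\chi .
$$

The expected posterior variance of a fair sign in this experiment is positive and nonincreasing in $S$. Also $\inf_Q\Pr(1/2\le\chi\le2)>0$, because each of these probabilities is positive and they tend to one. The expectation in (14) is therefore at least a positive absolute constant.

It follows that $R\ge c\,b/(nT)$. Finally,

$$
\frac b{nT}\ge\frac12\min\Big\{\frac1T,\ \frac1{nT}+\frac1{\sqrt{nTQ}}\Big\}.
$$

Combining this with (13) and $1/\sqrt{nT}\ge1/T$ proves both parts. $\blacksquare$

### B.4 Proof of Proposition 4

(a) The span of the $\psi_{tk}$ is dense in $L^2(P)$ for every probability measure $P$. Indeed, a function orthogonal to all of them defines a signed measure whose Fourier transform is continuous and vanishes at all rational points.

Conditionally on $\mathcal A$, let $f_{it}^M$ be the $L^2$ projection of $y_{it}^*$ on $\psi_{t1}(x_{it}),\dots,\psi_{tM}(x_{it})$. Its coefficients do not depend on $i$, so the vector $f_t^M$ is a linear combination of $f_{t1},\dots,f_{tM}$. By density and dominated convergence, $a_{tM}=\mathrm E(y_{it}^*-f_{it}^M)^2\to0$ as $M\to\infty$.

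Since $y_{it}^*=\mathrm E(\mu_{it}\mid x_{it},\mathcal A)$,

$$
\mathrm E\inf_{f\in\mathcal F_t}\|f-\mu_t\|^2\le\mathrm E\|f_t^M-\mu_t\|^2=\mathrm E\|y_t^*-\mu_t\|^2+Na_{tM}.
$$

Both $\hat y_t$ and $y_t^*$ are $\mathcal G_{t-1}$-measurable. Proposition 1(a) with $\eta=1$ therefore bounds the sum in (8) by

$$
D+\frac{n\lambda(M+1)}N+\sum a_{tM},
$$

which tends to $D$.

(b) Let $y_{it}=\theta_i+\varepsilon_{it}$ with independent $\theta_i\sim\mathrm N(0,\tau^2)$ and standard normal errors. Given the estimation sample, $\theta_i\sim\mathrm N(\bar\theta_i,v)$ with $v=1/(T+\tau^{-2})$. In population $\sigma\in\{-1,1\}$, the forecaster also observes $x_i=\sigma(\theta_i-\bar\theta_i)/\sqrt v$ at time $0$.

The data available at time $0$ have the same law in both populations, while $y_{i1}^*=\bar\theta_i+\sigma\sqrt v\,x_i$. Averaged over the two populations, the regret of any procedure at date 1 is thus at least $v$. This exceeds $(1-\delta)/T$ when $\tau$ is large. $\blacksquare$
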